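\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{que}[thm]{Question}
\newtheorem{df}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cEnd}{\mathcal End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{On tilting bundles of arbitrary rank and nef twists on toric orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether every projective toric orbifold has a tilting bundle whose higher self-extensions still vanish after a twist by any nef line bundle. This property allows one to pull a tilting bundle back to total spaces of vector bundles, and it holds for the Frobenius summands with nef duals. We show that the answer is negative in every dimension at least $56$. The obstruction applies to bundles of all ranks and to complexes.
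\end{abstract}

\tableofcontents

\section{Introduction}
Let $\X$ be a smooth, projective toric variety over $\CC$, or more generally a projective toric orbifold. A tilting bundle identifies $D^b(\X)$ with the derived category of a finite dimensional algebra. The search for such bundles began with the following statement \cite{king}.

\begin{con}[King]
Every smooth, complete toric variety has a tilting bundle that is a direct sum of line bundles.
\end{con}

Hille and Perling found a surface for which this fails \cite{hp1}. Borisov and Hua studied the problem for Fano and nef-Fano toric stacks \cite{bh}. Laso\'n and Micha\l ek proved the conjecture for a large family with Picard number three, and showed that the summands of the Frobenius push forward do not always suffice \cite{lm}. Efimov then gave Fano counterexamples with Picard number three \cite{efimov}.

These negative results concern line bundles only, and with other objects much more is possible. Full exceptional collections always exist \cite{kawamata}, and King's conjecture becomes true in a larger category glued from the birational models of $\X$ \cite{coxcat}. Tilting bundles of higher rank exist on all rational surfaces \cite{hp2}, and their existence is preserved by blowing up a smooth center that has one \cite{bakhtary}. Whether every smooth, projective toric variety has one appears to be open even in dimension three, see \cite[Conjecture 8.3]{bakhtary}.

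In applications one often needs more than a tilting bundle $T$. To obtain tilting bundles on non-complete varieties, and from them non-commutative resolutions, one pulls $T$ back to the total space of a negative vector bundle \cite{bf}, \cite{hn}. For a sum of line bundles with nef duals, the pull back is tilting only if the groups $\Ext^{>0}(T,T\otimes L)$ vanish for certain nef $L$. Hanihara and Nakajima give an example showing that $T$ must be chosen with care for this \cite{hn}. We ask whether a good choice always exists.

\begin{que}\label{question}
Does every projective toric orbifold have a tilting bundle $T$, of any rank, such that $\Ext^i(T,T\otimes L)=0$ for all $i>0$ and all nef line bundles $L$?
\end{que}

Beilinson's bundle has this property, and so does every tilting bundle made of Frobenius summands with nef duals (Subsection \ref{ssBondal}). The goal of this paper is to answer the question negatively.

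\begin{thm}\label{intro}
For every $n\geq56$ there is a projective toric orbifold $\X$ of dimension $n$ with the following property. For each generator $T$ of $D^b(\X)$ there are a nef line bundle $L$ and an integer $i>0$ with $\Ext^i(T,T\otimes L)\neq0$.
\end{thm}

The theorem is proved in Section \ref{sMain}. In Section \ref{sCons} we deduce that on a certain total space over $\X$ no tilting object is pulled back from $\X$. We know of no earlier obstruction of this kind on toric orbifolds that is independent of the rank.

The result falls short of deciding whether tilting bundles always exist. Our orbifolds may have tilting bundles without the additional vanishing. The proof also uses a nontrivial stabilizer, so it does not answer Question \ref{question} for smooth varieties.

We do not count line bundles. Our orbifold has a divisor with generic stabilizer $\mu_2$, and along it a generator splits into an even and an odd part. Nef twists let us restrict the vanishing to one dimensional fibers of a contraction. On a fiber formed by nine lines through a point, the slopes of the two parts must differ by more than $1/6$ on some line. On the other fibers that we use, they differ by at most $1$. A linear relation among the curves makes the two statements incompatible. The restriction to one dimensional fibers is standard, compare \cite{vdb}, and the inequality on the nine lines is the classical dimension count for the subspace quiver, compare \cite{kac}. The new part is the configuration of curves and its realization in a projective fan.

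\section{Preliminaries}

\subsection{Tilting objects}
An object $T\in D^b(\X)$ is a \emph{generator} if the smallest triangulated subcategory that contains $T$ and is closed under direct summands is $D^b(\X)$. A generator is \emph{tilting} if $\Ext^i(T,T)=0$ for $i\neq0$.

\begin{df}
An object $T\in D^b(\X)$ is {\bf nef-rigid} if $\Ext^i(T,T\otimes L)=0$ for all $i>0$ and all nef line bundles $L$.
\end{df}

The trivial bundle is nef, so a nef-rigid vector bundle that generates is a tilting bundle.

\subsection{Toric orbifolds}
We refer to \cite{cls} for toric varieties and to \cite{bcs} for toric stacks. A \emph{projective toric orbifold} $\X$ is given by a lattice $N$, the simplicial fan $\Sigma$ of a projective toric variety $X$, and a nonzero lattice vector $b_\rho$ on each ray $\rho$. It is a smooth Deligne--Mumford stack with coarse space $\pi:\X\to X$, and $\pi_*$ is exact. It is covered by charts $[\CC^n/G]$ with $G$ finite abelian, and every character of $G$ comes from a line bundle on $\X$.

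Let $\D_\rho$ be the invariant prime divisors of $\X$. A function $\psi:N_\RR\to\RR$ that is linear on the cones and integral on all $b_\rho$ defines the line bundle
$$\cO(\psi)=\cO\Big(\sum_\rho\psi(b_\rho)\D_\rho\Big).$$
It is nef if and only if $\psi$ is convex, that is, a maximum of linear forms.

Suppose that two smooth maximal cones of a fan meet along a wall, with wall relation $v+v'+\sum n_iv_i=0$. The degrees of the invariant divisors on the corresponding curve are the coefficients of this relation. On a fan with convex support, a piecewise linear function is convex if and only if it has nonnegative degree on all such curves.

We will use an open part $\mathcal U\subset\X$ of a special form. Its coarse space $U$ is smooth, and all its vectors $b_\rho$ are primitive except one, which is twice a primitive vector. Then $\mathcal U$ is the square root stack of $U$ along a smooth divisor $D$. The corresponding divisor $\D\subset\mathcal U$ is a $\mu_2$-gerbe over $D$. For any vector bundle $T$ the decomposition by characters of $\mu_2$ reads
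\begin{equation}\label{split}
T|_\D=T_0\oplus T_1,\qquad T_0=\pi^*G_0,\qquad T_1=\pi^*G_1\otimes\cO(\D)|_\D,
\end{equation}
with vector bundles $G_0,G_1$ on $D$. We call $T_0$ and $T_1$ the \emph{even} and \emph{odd} parts.

\begin{rem}\label{both}
If $T$ is a generator, both parts are nonzero. Otherwise $\mu_2$ would act by one and the same character on the derived restriction to $\D$ of every object. It acts differently on $\cO$ and $\cO(\D)$.
\end{rem}

\section{First results and methods}

\subsection{Bondal's construction and nef twists}\label{ssBondal}
Let $X$ be a smooth, projective toric variety and $F$ its $m$-th toric Frobenius morphism. The bundle $F_*\cO$ is a sum of line bundles \cite{thomsen}, and Bondal proposed to look for exceptional collections among them \cite{bondal}. The usual proof of their Ext vanishing gives the following.

\begin{prop}
Let $T$ be a direct sum of line bundles $\theta_i$ that are summands of $F_*\cO$ and have nef duals. Then $T$ is nef-rigid.
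\end{prop}
\begin{proof}
If $L$ is nef, so is $L'=\theta_i^{-1}\otimes L$. By the projection formula $\theta_j\otimes L'$ is a summand of $F_*(L'^{\otimes m})$. Nef line bundles on $X$ have no higher cohomology, and $F$ is finite.
\end{proof}

For $\PP^n$ this covers $\cO(-n)\oplus\dots\oplus\cO$. The next lemma shows that complexes give no further examples.

\begin{lem}\label{bundle}
A nef-rigid object on a projective toric orbifold is a shift of a vector bundle.
\end{lem}
\begin{proof}
Let $\mathcal H^i$ be the cohomology sheaves of $T^\vee\otimes^{\mathbf L}T$, and let $H$ be ample on $X$. For any line bundle $L$ and $k\gg0$ the bundle $L\otimes\pi^*H^k$ is nef, and Serre vanishing gives
$$\Ext^i(T,T\otimes L\otimes\pi^*H^k)=H^0(X,\pi_*(\mathcal H^i\otimes L)\otimes H^k).$$
Hence $\pi_*(\mathcal H^i\otimes L)=0$ for all $i>0$ and all $L$. On a chart $[\CC^n/G]$ these sheaves run through all isotypic components of $\mathcal H^i$, so $\mathcal H^i=0$ for $i>0$.

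It follows that for each derived fiber $T_x$ the complex $T_x^\vee\otimes T_x$ has no cohomology in positive degrees. So $T_x$ is concentrated in at most one degree. A perfect complex with such fibers is locally a shifted vector bundle, and $\X$ is connected.
\end{proof}

\subsection{Techniques of restricting to curves}

\begin{lem}\label{fiber}
Let $g:X\to Y$ be a morphism to a projective variety with an ample line bundle $A$, and put $f=g\pi$. Let $\mathcal F$ be a coherent sheaf on $\X$.
\begin{enumerate}
\item If $H^1(\X,\mathcal F\otimes f^*A^k)=0$ for $k\gg0$, then $R^1f_*\mathcal F=0$.
\item Suppose that $R^1f_*\mathcal F$ vanishes near $y\in Y$ and that $\dim g^{-1}(y)\leq1$. Then $H^1(\mathcal Z,\mathcal F|_{\mathcal Z})=0$ for every closed substack $\mathcal Z$ of $f^{-1}(y)$.
\end{enumerate}
\end{lem}
\begin{proof}
For $k\gg0$ the group in (1) is the space of sections of the globally generated sheaf $R^1f_*\mathcal F\otimes A^k$.

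For (2), let $\mathcal K$ be the kernel of $\mathcal F\to\mathcal F|_{\mathcal Z}$. The sheaf $R^2f_*\mathcal K=R^2g_*\pi_*\mathcal K$ vanishes near $y$, by the bound on the dimension. So $(R^1f_*\mathcal F)_y$ surjects onto $H^1(\mathcal Z,\mathcal F|_{\mathcal Z})$.
\end{proof}

A \emph{star} is a reduced curve $Z=\Gamma_1\cup\dots\cup\Gamma_n$ whose components are copies of $\PP^1$ that meet at a single point, like the coordinate axes in $\CC^n$. For $t\in\RR$ with fractional part $\{t\}$ we put
$$\varphi(t)=\{t\}(1-\{t\}).$$

\begin{lem}\label{star}
Let $G\neq0$ be a vector bundle on a star with $H^1(Z,\cEnd\,G)=0$, and let $t_j$ be its slope on $\Gamma_j$. Then $\sum_j\varphi(t_j)<1$.
\end{lem}
\begin{proof}
Let $V$ be the fiber of $G$ at the center and $r=\dim V$. Since $H^1$ is right exact on a curve, $H^1(\Gamma_j,\cEnd\,G)=0$. Therefore
$$G|_{\Gamma_j}\simeq\cO(a_j)^{r-s_j}\oplus\cO(a_j+1)^{s_j},\qquad 0\leq s_j<r,$$
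and $\{t_j\}=s_j/r$. Let $P_j\subset\End V$ be the image of $H^0(\Gamma_j,\cEnd\,G)$. It preserves the fiber of $\cO(a_j+1)^{s_j}$, so $\dim P_j\leq r^2-s_j(r-s_j)$.

Tensor the sequence $0\to\cO_Z\to\bigoplus\cO_{\Gamma_j}\to\CC^n/\CC\to0$ with $\cEnd\,G$. The assumption shows that the map
$$\bigoplus_jP_j\longrightarrow(\End V)^n/\End V$$
is surjective. Its kernel contains $(\mathrm{id},\dots,\mathrm{id})$. Comparing dimensions we get $\sum s_j(r-s_j)\leq r^2-1$, and we divide by $r^2$.
\end{proof}

\begin{lem}\label{subadd}
If $t'-t\in[\frac13,\frac23]$, then $\varphi(t)+\varphi(t')\geq\frac29$.
\end{lem}
\begin{proof}
Put $h(s)=s(1-s)$ for $0\leq s\leq\frac12$ and $h(s)=\frac14$ for $s\geq\frac12$. The function $h$ is nondecreasing and concave with $h(0)=0$, so it is subadditive. Since $\varphi(t)=h(\mathrm{dist}(t,\ZZ))$, we get $\varphi(t)+\varphi(t')\geq\varphi(t'-t)\geq\frac29$.
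\end{proof}

\section{Main theorem}\label{sMain}
We first write down the wall relations of the curves that we need. Then we place them in a projective fan, and finally we compare slopes.

\subsection{Our setting}\label{ssSetting}
Fix an even integer $K\geq24$. For the main theorem one may take $K=24$. Let $I$ be the set of $55$ symbols
$$d,\qquad x_j,\ u_j,\ p_j,\ q_j,\ y_j,\ z_j\qquad(j=1,\dots,9).$$
For $j=1,\dots,9$ consider the following elements of $\ZZ^I$, which we call \emph{forms}:
\begin{align*}
C_j&=x_j+u_j-\sum_{i\neq j}u_i-d,\\
E_{j1}&=p_j+y_j-K\Big(\sum_{i\neq j}u_i+d\Big),\\
E_{j2}&=p_j+z_j-Kx_j,\\
E_{j3}&=q_j+z_j,\\
E_{j4}&=q_j+y_j-Ku_j.
\end{align*}
Each form has two \emph{positive symbols}, both with coefficient one. The forms satisfy
\begin{equation}\label{key}
E_{j1}-E_{j2}+E_{j3}-E_{j4}=K\,C_j.
\end{equation}

We divide them into $37$ \emph{blocks}: the block $B_0=\{C_1,\dots,C_9\}$ and the $36$ singletons $\{E_{js}\}$. For a block $B$, let $I_B$ consist of $d$ and the symbols that occur in the forms of $B$. If $a$ is a function on $I$, we write $\lambda(a)$ for the value of a form $\lambda$ at $a$.

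\begin{lem}\label{aB}
For each block $B$ there is a function $a^B:I\to\ZZ_{\geq0}$ that vanishes exactly on $I_B$ and satisfies $\lambda(a^B)>0$ for all forms $\lambda\notin B$.
\end{lem}
\begin{proof}
Outside $I_B$ give the value $20$ to each $x_i$, the value $21K$ to each of $p_i,q_i,y_i,z_i$, and the value $1$ to each $u_i$. There is one exception: for $B=\{E_{j2}\}$ give $u_j$ the value $9$. In all cases $d$ has value $0$ and the values of the $u_i$ add up to at most $17$.

Distinct forms $E_{is}$ have distinct pairs of positive symbols. So a form $E_{is}\notin B$ has a positive symbol outside $I_B$, and its value is at least $21K-20K>0$.

Now let $B\neq B_0$. If $x_i\notin I_B$, then $C_i(a^B)\geq20-17>0$. Otherwise $B=\{E_{i2}\}$ and $C_i(a^B)=9-8>0$.
\end{proof}

We add one new symbol $w_B$ for each block, and obtain a set $J\supset I$ of $92$ symbols. For a form $\lambda$ put
$$\tilde\lambda=\lambda-\sum_B\lambda(a^B)\,w_B\in\ZZ^J.$$
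This depends linearly on $\lambda$, so the elements $\tilde\lambda$ also satisfy \eqref{key}. Let $R\subset\QQ^J$ be their span. Looking at the coefficients of $x_j,p_j,z_j,q_j$, in this order, we see that the $36$ forms $E_{js}$ are independent. Hence $\dim R=36$, and
$$N=\ZZ^J/(R\cap\ZZ^J)$$
is a lattice of rank $56$. We denote by $v_\alpha\in N$ the image of the symbol $\alpha$.

For a block $B$ let $R_B\subset R$ be the span of the $\tilde\lambda$ with $\lambda\in B$, and let
$$J_B=I_B\cup\{w_{B'}:B'\neq B\}.$$
For $\lambda\in B$ we have $\lambda(a^B)=0$, so the elements of $R_B$ are supported on $J_B$.

\begin{lem}\label{saturated}
The vectors $v_\alpha$, $\alpha\in J_B$, generate a saturated sublattice $N_B\subset N$. The space of rational linear relations among them is $R_B$.
\end{lem}
\begin{proof}
We claim that if $\xi\in R$ has integral coefficients outside $J_B$, then $\xi\in\ZZ^J+R_B$. We may change $\xi$ by elements of $R_B$ and by integral combinations of the $\tilde\lambda$.

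For each $i$, the coefficients of $p_i$ and $q_i$ in $\xi$ have the same sum as those of $y_i$ and $z_i$. If $B=\{E_{js}\}$, we subtract a rational multiple of $\tilde E_{js}$ to make the coefficient of one of its positive symbols zero. For every block, the coefficients of all $p_i,q_i,y_i,z_i$ are then integers. We subtract an integral combination of the $\tilde E_{is}$ to make them all zero. The forms $E_{i1},\dots,E_{i4}$ now enter $\xi$ with alternating coefficients, so $\xi=\sum c_i\tilde C_i$ by \eqref{key}.

The coefficient of $x_i$ is $c_i$, so $c_i\in\ZZ$ whenever $x_i\notin I_B$. If $B=B_0$, then $\xi\in R_B$. The only other case in which $I_B$ contains some $x_j$ is $B=\{E_{j2}\}$. Then $u_j\notin I_B$, and its coefficient $c_j-\sum_{i\neq j}c_i$ is an integer, so $c_j\in\ZZ$ as well. This proves the claim.

If $\xi\in R$ is supported on $J_B$, the claim applies to all rational multiples of $\xi$. The image of $\ZZ^J$ in $\QQ^J/R_B$ is finitely generated, so $\xi\in R_B$. This proves the second statement.

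Suppose that the image of $n\in\ZZ^J$ lies in $N_B\otimes\QQ$. Then $n=\xi+s$ with $\xi\in R$ and $s$ supported on $J_B$. By the claim $\xi\in n'+R_B$ for some $n'\in R\cap\ZZ^J$. The integral vector $n-n'$ is supported on $J_B$ and has the same image as $n$. This proves the first statement.
\end{proof}

\subsection{The fan}\label{ssFan}
Let $\sigma\subset N_\RR$ be the cone generated by all $v_\alpha$, and let $\sigma_B$ be generated by those with $\alpha\in J_B$.

\begin{lem}\label{faces}
The cone $\sigma$ is strongly convex and each $\sigma_B$ is a face of it. This face contains $v_\alpha$ only for $\alpha\in J_B$.
\end{lem}
\begin{proof}
Extend $a^B$ to $J$ by the value $1$ on $w_B$ and $0$ on the other new symbols. The extension vanishes on every $\tilde\lambda$, so it defines a linear form $m_B$ on $N$. We have $m_B(v_\alpha)\geq0$, with equality exactly for $\alpha\in J_B$. The sum of all $m_B$ is positive on each $v_\alpha$ with $\alpha\neq d$, and $v_d\neq0$ by Lemma \ref{saturated}.
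\end{proof}

We now subdivide each face $\sigma_B$ by a smooth fan $\Sigma_B$, using Lemma \ref{saturated}.

Let $B=\{E\}$, and let $\alpha,\beta$ be the positive symbols of $E$. The only relation says that $v_\alpha+v_\beta$ is a nonnegative integral combination of the other generators. The sets $J_B\setminus\{\alpha\}$ and $J_B\setminus\{\beta\}$ give bases of $N_B$, and the two cones they generate subdivide $\sigma_B$. This fan has one interior wall, with relation $\tilde E$.

Let $B=B_0$. The set $J_{B}\setminus\{x_1,\dots,x_9\}$ gives a basis of $N_B$. Let $\tau_0$ be its cone, and let $\tau_j$ be the smooth cone obtained by replacing $v_{u_j}$ with $v_{x_j}$. The relations show that $v_{x_j}+v_{u_j}\in\tau_0\cap\tau_j$, and that $v_{x_i}+v_{x_j}\in\tau_0$ for $i\neq j$. So a nonnegative combination of the generators can be rewritten to involve at most one $v_{x_j}$, and not both $v_{x_j}$ and $v_{u_j}$. Thus $\tau_0,\dots,\tau_9$ cover $\sigma_B$. On $\tau_j$ the $u_j$-coordinate in our basis is nonpositive and the other coordinates are nonnegative, so these cones meet along common faces. The interior walls of this fan are $\tau_0\cap\tau_j$, with relations $\tilde C_j$.

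By this description and Lemma \ref{faces}, the $v_\alpha$ are distinct primitive vectors.

\begin{lem}\label{psi}
For each of the $36$ forms $E=E_{js}$ there is a function $\psi_E$ on $N_\RR$, equal to the maximum of finitely many rational linear forms, such that:
\begin{enumerate}
\item $\psi_E$ is linear on the cones of all fans $\Sigma_B$;
\item $\psi_E(v_d)=\frac12$, and $\psi_E(v_\alpha)\in\ZZ$ for $\alpha\neq d$;
\item $\psi_E$ has degree zero on the wall of $E$ and positive degree on the walls of all other forms.
\end{enumerate}
\end{lem}
\begin{proof}
Define $a^\circ$ on $I$ by $a^\circ(d)=\frac12$, by $a^\circ(p_j)=K/2$ if $E=E_{j1}$, and by zero elsewhere. Then $E(a^\circ)=0$. Put $a=a^\circ+ka^{\{E\}}$ for a large integer $k$, and extend it by zero to $J$. Then $a\geq0$ and $\tilde E(a)=0$. By Lemma \ref{aB}, $\tilde\lambda(a)>0$ for $\lambda\neq E$. For $v\in\sigma$ let
$$\psi_E(v)=\min\Big\{\sum t_\alpha a(\alpha):\ t_\alpha\geq0,\ \sum t_\alpha v_\alpha=v\Big\}.$$
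By linear programming duality this is a maximum of finitely many rational linear forms. That maximum extends it to $N_\RR$.

If $v\in\sigma_B$, only symbols of $J_B$ occur in the minimum, by Lemma \ref{faces}. Consider the function that is linear on the cones of $\Sigma_B$ and takes the values $a(\alpha)$ at the $v_\alpha$. Its degrees on the walls are the numbers $\tilde\lambda(a)\geq0$, $\lambda\in B$, so it is convex. It therefore equals the above minimum on $\sigma_B$, and (1)--(3) follow.
\end{proof}

Choose a lattice vector $v$ in the interior of $\sigma$. The normal fan $\Sigma'$ of the polytope $\sigma^\vee\cap\{m:m(v)\leq1\}$ contains $\sigma$. Let $Y$ be its projective toric variety and $A$ an ample line bundle on $Y$.

Subdivide $\Sigma'$ by the domains of linearity of the convex function $\sum_E\psi_E$. The result is the normal fan of a Minkowski sum of polytopes, so it is projective, and every $\psi_E$ is linear on its cones. By Lemma \ref{psi} it restricts to $\Sigma_B$ on each $\sigma_B$. Let $\Sigma$ be a projective simplicial refinement that keeps all simplicial cones \cite[Proposition 11.1.7]{cls}.

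\begin{df}\label{orbifold}
Let $\X$ be the projective toric orbifold with the fan $\Sigma$ and the following vectors $b_\rho$. On the ray of $v_d$ we take $2v_d$, and on the ray of any other $v_\alpha$ we take $v_\alpha$. On each remaining ray we take a nonzero lattice vector on which all $\psi_E$ are integral.
\end{df}

Let $f:\X\to X\to Y$ be the natural map and $U\subset X$ the smooth open subset given by the cones of all $\Sigma_B$. Let $D\subset U$ be the divisor of $v_d$, and $\D$ the gerbe over it. We collect what we need about $\X$.

\begin{prop}\label{geometry}
There are curves $\Gamma(\lambda)\simeq\PP^1$ in $D$, one for each form $\lambda$, with the following properties.
\begin{enumerate}
\item The curves $\Gamma(C_1),\dots,\Gamma(C_9)$ form a star. This star and each $\Gamma(E_{js})$ are set-theoretic fibers of $X\to Y$.
\item $D\cdot\Gamma(C_j)=-1$.
\item For every line bundle on $D$, its degrees on the curves $\Gamma(\lambda)$ satisfy the relation \eqref{key}.
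\item For each $E=E_{js}$ there is a nef line bundle $L_E$ on $\X$ that is odd on $\D$ and has degree zero on $\Gamma(E)$.
\end{enumerate}
\end{prop}
\begin{proof}
Over the affine chart of $\sigma_B$, the map $X\to Y$ is the product of a torus and the toric morphism defined by $\Sigma_B$ in $N_B$. Take a point of the closed orbit of this chart. Its fiber is the union of the complete orbit closures of the toric variety of $(\Sigma_B,N_B)$. The complete invariant curves correspond to the interior walls, that is, to the forms $\lambda\in B$. We call them $\Gamma(\lambda)$. They form a single line or a star. A complete toric surface contains a cycle of invariant curves, so there is no complete orbit closure of higher dimension. This proves (1). Every interior wall contains $v_d$, so the curves lie in $D$.

The degree of the divisor of $v_\alpha$ on $\Gamma(\lambda)$ is the coefficient of $\alpha$ in $\tilde\lambda$. This gives (2). It also gives (3), because the Picard group of the smooth toric variety $D$ is generated by restrictions of these divisors. For (4) take $L_E=\cO(\psi_E)$. It is odd because $\psi_E(2v_d)=1$.
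\end{proof}

\subsection{Slopes of the even and odd parts}
Let $T$ be a vector bundle whose parts $T_0,T_1$ in \eqref{split} are both nonzero. For a form $\lambda$, let $\delta(\lambda)$ be the slope of $T_1$ minus the slope of $T_0$ on $\Gamma(\lambda)$:
\begin{equation}\label{delta}
\delta(\lambda)=\frac{\deg G_1|_{\Gamma(\lambda)}}{\rk G_1}+\frac12\,D\cdot\Gamma(\lambda)-\frac{\deg G_0|_{\Gamma(\lambda)}}{\rk G_0}.
\end{equation}
The ranks are constant since $D$ is connected. Applying Proposition \ref{geometry}(3) to $\det G_0$, $\det G_1$ and $\cO(D)|_D$, we obtain
\begin{equation}\label{deltakey}
\delta(E_{j1})-\delta(E_{j2})+\delta(E_{j3})-\delta(E_{j4})=K\,\delta(C_j).
\end{equation}

\begin{lem}\label{far}
If $R^1f_*\cEnd\,T$ vanishes near the image of the star, then $|\delta(C_j)|>\frac16$ for some $j$.
\end{lem}
\begin{proof}
Let $Z$ be the star and $\mathcal Z\subset\D$ the gerbe over it. By Lemma \ref{fiber}(2), $H^1(\mathcal Z,\cEnd\,T)=0$. This group contains $H^1(Z,\cEnd\,G_0)$ and $H^1(Z,\cEnd\,G_1)$ as direct summands. Let $t_j$ and $t_j'$ be the slopes of $G_0$ and $G_1$ on $\Gamma(C_j)$. Lemma \ref{star} gives
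$$\sum_{j=1}^9\big(\varphi(t_j)+\varphi(t'_j)\big)<2.$$
By \eqref{delta} and Proposition \ref{geometry}(2), $t_j'-t_j=\frac12+\delta(C_j)$. If $|\delta(C_j)|\leq\frac16$ for all $j$, then by Lemma \ref{subadd} each of the nine terms is at least $\frac29$. This is a contradiction.
\end{proof}

\begin{lem}\label{near}
If $R^1f_*(\cEnd\,T\otimes L_E)=0$, then $|\delta(E)|\leq1$.
\end{lem}
\begin{proof}
We restrict to the gerbe over $\Gamma(E)$. By Lemma \ref{fiber}(2), the bundle $\cEnd\,T\otimes L_E$ has no $H^1$ there. Its direct summands
$$T_0^\vee\otimes T_1\otimes L_E\qquad\text{and}\qquad T_1^\vee\otimes T_0\otimes L_E$$
are even, so they descend to nonzero bundles on $\PP^1$. Their slopes are $\delta(E)$ and $-\delta(E)$. By Riemann--Roch, a nonzero bundle on $\PP^1$ without $H^1$ has slope at least $-1$.
\end{proof}

Putting these together we obtain the following.

\begin{thm}\label{main}
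Let $\X$ be the $56$ dimensional projective toric orbifold of Definition \ref{orbifold}. Let $T$ be a vector bundle of any rank such that
$$\Ext^1(T,T\otimes f^*A^k)=0\qquad\text{and}\qquad\Ext^1(T,T\otimes L_E\otimes f^*A^k)=0$$
for all $k\gg0$ and all $36$ forms $E=E_{js}$. Then $T|_\D$ is either even or odd. In particular $T$ does not generate $D^b(\X)$.
\end{thm}
\begin{proof}
Suppose that both parts are nonzero. By Lemma \ref{fiber}(1) we may apply Lemmas \ref{far} and \ref{near}. Lemma \ref{near} and \eqref{deltakey} give $|\delta(C_j)|\leq4/K\leq\frac16$ for all $j$, which contradicts Lemma \ref{far}. The last statement follows from Remark \ref{both}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro}]
We take $\X\times\PP^{n-56}$. Suppose that it has a nef-rigid generator $T$. By Lemma \ref{bundle} we may assume that $T$ is a vector bundle.

Let $L$ be nef on $\X$. The vanishing for the twists $L\boxtimes\cO(k)$, $k\gg0$, shows that $\cEnd\,T\otimes L$ has no higher direct images on $\PP^{n-56}$. By base change, the restriction of $T$ to a fiber $\X$ is nef-rigid. It is also a generator, since every object of $D^b(\X)$ is the restriction of its pull back. All twists in Theorem \ref{main} are nef, so we have a contradiction.
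\end{proof}

\section{Tilting bundles on non-complete orbifolds}\label{sCons}

\subsection{Total spaces}
For line bundles $L_1,\dots,L_s$ on $\X$, let $p:\mathcal V\to\X$ be the total space of $L_1^{-1}\oplus\dots\oplus L_s^{-1}$. It is again a toric orbifold.

\begin{cor}
There are nef line bundles $L_1,\dots,L_s$ on $\X$ such that $p^*T$ is not a tilting object on $\mathcal V$ for any $T\in D^b(\X)$. To exclude vector bundles $T$ it is enough to take the $37$ line bundles $f^*A$ and $L_E$.
\end{cor}
\begin{proof}
We have
$$\Ext^i(p^*T,p^*T)=\bigoplus_{k_1,\dots,k_s\geq0}\Ext^i(T,T\otimes L_1^{k_1}\otimes\dots\otimes L_s^{k_s}).$$
If $p^*T$ is a generator, then restriction to the zero section shows that $T$ is a generator. So the second statement follows from Theorem \ref{main}.

The nef cone is rational polyhedral, so nef line bundles form a finitely generated monoid. For the first statement let the $L_i$ generate it. If $p^*T$ were tilting, then $T$ would be a nef-rigid generator, contrary to Lemma \ref{bundle} and Theorem \ref{main}.
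\end{proof}

The corollary says nothing about tilting objects on $\mathcal V$ that are not pull backs.

\subsection{Slopes on contracted curves}
Let a smooth variety be projective over an affine one, and let $T$ be a tilting bundle on it. By the argument of Lemma \ref{fiber}(2), on any smooth rational curve in a one dimensional fiber the degrees of the summands of $T$ differ by at most one. For toric orbifolds of a fixed dimension there is no such bound, unless some of them have no tilting bundle at all.

Let $\X^\circ\subset\X$ be the preimage of the affine chart of $\sigma$. Its coarse space is projective and birational over this chart, and its dimension is $56$ for every $K$.

\begin{prop}
For every tilting bundle on $\X^\circ$, the slopes of its even and odd parts differ by more than $K/24$ on one of the fibers $\Gamma(E_{js})$.
\end{prop}
\begin{proof}
Both parts are nonzero by the argument of Remark \ref{both}. The base is affine, so $\Ext^1(T,T)=0$ gives $R^1f_*\cEnd\,T=0$. Lemma \ref{far} and \eqref{deltakey} use only the restriction of the bundle to $\X^\circ$. Hence $|\delta(C_j)|>\frac16$ for some $j$, and then $|\delta(E_{js})|>K/24$ for some $s$.
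\end{proof}

\end{document}
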